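\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\kk}{\mathsf{k}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\RHom}{\mathop{\mathsf{RHom}}\nolimits}
\newcommand{\Hom}{\mathop{\mathsf{Hom}}\nolimits}
\newcommand{\Ext}{\mathop{\mathsf{Ext}}\nolimits}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\IGr}{\mathsf{IGr}}
\newcommand{\LGr}{\mathsf{LGr}}
\newcommand{\IFl}{\mathsf{IFl}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SP}{\mathsf{Sp}}
\newcommand{\Pol}{\mathsf{Pol}}
\newcommand{\YD}{\mathrm{Y}}
\newcommand{\bfG}{\mathbf{G}}
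\newcommand{\bfH}{\mathbf{H}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title[Lagrangian Grassmannians in positive characteristic]
{Exceptional collections on Lagrangian Grassmannians in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kuznetsov and Polishchuk asked what becomes of their exceptional collections in positive characteristic. We answer this question for the Lagrangian Grassmannian $\LGr(n,2n)$. The collection is full and exceptional over every field. In characteristic $p>0$ it consists of vector bundles if and only if $n\leq\max(p+1,4)$.
\end{abstract}

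\maketitle

\section{Introduction}

A full exceptional collection reduces many questions about coherent sheaves to linear algebra. Recall that objects $E_1,\ldots,E_N$ of the bounded derived category $D^b(X)$ of a smooth projective variety over a field $\kk$ form an \emph{exceptional collection} if $\Ext^\bullet(E_i,E_i)=\kk$ for all $i$ and $\Ext^\bullet(E_j,E_i)=0$ for $j>i$. The collection is \emph{full} if it generates $D^b(X)$. The model example, Beilinson's collection on projective space~\cite{Be}, does not depend on the ground field.

Many other collections are built by a categorical Gram--Schmidt process, in which subtraction of a vector is replaced by taking a cone. In the Grothendieck group such a process only involves Euler characteristics, so it runs in the same way over all fields. In the category it need not. A complex of morphisms which is acyclic in characteristic zero may turn into $\kk\oplus\kk[-1]$ in characteristic $p$, and a surjection of bundles may acquire a cokernel. Thus exceptionality, fullness, and local freeness all have to be examined again.

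A well-known conjecture predicts that in characteristic zero every rational homogeneous variety has a full exceptional collection of vector bundles. Samokhin and van der Kallen~\cite{SvdK} constructed full exceptional collections on all such varieties, even over $\ZZ$, but their objects are a priori complexes. For ordinary Grassmannians the picture is explicit. Write $\YD_{h,w}$ for the set of Young diagrams with at most $h$ rows and at most $w$ columns, $\nabla^\lambda$ for the Schur functor, and $\CU$ for the tautological subbundle. Kapranov~\cite{Kap} found the collection
\[
D^b(\Gr(h,n))=\langle \nabla^\lambda\CU^*\mid \lambda\in\YD_{h,n-h}\rangle
\]
in characteristic zero. By the work of Buchweitz, Leuschke, and Van den Bergh~\cite{BLV} and of Efimov~\cite{Ef}, the same bundles form a full exceptional collection over any field. New extensions appear between them, governed by modular representations of $\GL_h$. Kaneda~\cite{Kan} showed that there are none if $p\geq n-1$.

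For isotropic Grassmannians in characteristic zero, Kuznetsov and Polishchuk~\cite{KP} constructed exceptional collections of maximal length. Among the open questions in the introduction to their paper is what happens to these collections in positive characteristic. We settle the Lagrangian case.

Let $V$ be a symplectic space of dimension $2n$ over a field $\kk$ of characteristic $p\geq0$, let $X=\LGr(n,V)$, and put $\bfG=\SP(V)$ and $\CO(1)=\det\CU^*$. Most of the bundles $\nabla^\lambda\CU^*$ are not exceptional on $X$. They are corrected in the equivariant derived category $D^b_\bfG(X)$, where we write $\langle-\rangle_\bfG$ for the triangulated span.

\begin{definition}\label{def:E}
Let $\lambda\in\YD_{h,n-h}$ for some $0\leq h\leq n$. The \emph{Kuznetsov--Polishchuk object} $\CE^\lambda$ is determined by an equivariant triangle $\CE^\lambda\to\nabla^\lambda\CU^*\to C$ such that
\[
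C\in\langle\nabla^\mu\CU^*\mid\mu\subsetneq\lambda\rangle_\bfG
\quad\text{and}\quad
\Ext^\bullet_\bfG(\CE^\lambda,\nabla^\mu\CU^*)=0\ \text{ for all }\mu\subsetneq\lambda.
\]
\end{definition}

For $p=0$ this is the description of the objects of~\cite{KP} used in~\cite{Fo22,Fo23}. In that case they are vector bundles, and Fonarev~\cite{Fo22} proved that their twists form a full exceptional collection. Full collections for $n\leq5$ had been found earlier, see~\cite{PS}. These arguments rely on Bott's theorem and on complete reducibility, both of which fail for $p>0$. The conclusion about fullness nevertheless survives.

\begin{theo}[Theorem~\ref{thm:full}]\label{intro:full}
Over any field there is a semiorthogonal decomposition
\[
D^b(X)=\langle\CB_0,\CB_1(1),\ldots,\CB_n(n)\rangle,
\]
in which $\CB_h$ is generated by the exceptional collection $\{\CE^\lambda\mid\lambda\in\YD_{h,n-h}\}$. The objects of $\CB_h$ indexed by diagrams with $d$ boxes generate the derived category of those polynomial $\GL_h$-modules of degree $d$ whose weights have all entries at most $n-h$.
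\end{theo}

For $p=0$ the objects $(\CE^{\lambda^T})^*$ form, up to shifts, the left dual collection of $\CB_h$, see~\cite{Fo23}. Here $\lambda^T$ is the transposed diagram. In general this duality is replaced by the following formula.

\begin{theo}[Theorem~\ref{thm:dual}]\label{intro:dual}
For $\lambda,\mu\in\YD_{h,n-h}$ one has
\[
\Ext^\bullet\bigl(\CE^\mu,(\CE^{\lambda^T})^*[|\lambda|]\bigr)\simeq\Ext^\bullet_{\GL_h}(\nabla^\mu,\nabla^\lambda).
\]
If $p>0$, the two collections are dual in every block if and only if $n\leq p+1$.
\end{theo}

So far the Lagrangian Grassmannian behaves like the ordinary one. Our last result has no counterpart for Kapranov's collection.

\begin{theo}[Theorem~\ref{thm:pure}]\label{intro:pure}
Let $p>0$. If $n\leq\max(p+1,4)$, then all the objects $\CE^\lambda$ are vector bundles. Otherwise, one of them has nonzero cohomology sheaves in at least two degrees.
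\end{theo}

Theorem~\ref{intro:pure} is deduced from a closed formula for the fibers of $\CE^\lambda$ (Proposition~\ref{prop:fiber}). We do not treat other isotropic Grassmannians. We also leave open whether $X$ has some other full exceptional collection of vector bundles when $n>\max(p+1,4)$.

Section~2 recalls the representation theory that we need and fixes notation. The three theorems are proved in Section~3, in the order in which they were stated.

\section{Preliminaries}

All functors between derived categories are derived, including the dualization $(-)^*$. Unless stated otherwise, ``generated'' means generated as a strictly full triangulated subcategory.

\subsection{Polynomial representations}
The facts in this subsection are standard and hold in any characteristic.

\subsubsection{Schur and Weyl functors}\label{sss:hw}
We normalize Schur functors by $\nabla^{(a)}=S^a$ and $\nabla^{(1^a)}=\Lambda^a$. The Weyl functor is $\Delta^\lambda(E)=(\nabla^\lambda E^*)^*$, so that $\Delta^{(a)}=\Gamma^a$ is the divided power. Twisting by the determinant, one defines $\GL_m$-modules $\nabla^\gamma$ and $\Delta^\gamma$ for all weakly decreasing $\gamma\in\ZZ^m$. If $M$ is a $\GL_m$-module and $\CV$ is a bundle of rank $m$, then $M(\CV)$ denotes the associated bundle.

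A finite-dimensional module is \emph{polynomial} if its weights have nonnegative entries. It has \emph{width at most $w$} if these entries lie in $[0,w]$. Modules of degree $d$ and width at most $w$ form a highest weight category $\Pol^d_{m,w}$, whose $\Ext$ groups agree with those of $\GL_m$, see~\cite[II.4.13 and Chapter~A]{Ja}. In particular:
\begin{itemize}
\item $\Ext^\bullet(\Delta^\gamma,\nabla^\delta)$ equals $\kk$ if $\gamma=\delta$ and vanishes otherwise, and $\Ext^\bullet$ between finite-dimensional modules has finite total dimension;
\item the $\nabla^\lambda$ with $\lambda\in\YD_{m,w}$ and $|\lambda|=d$, taken in decreasing lexicographic order, form a full exceptional collection in $D^b(\Pol^d_{m,w})$, and the $\Delta^\lambda$ form the dual collection;
\item $D^b(\Pol^d_{m,w})$ is also generated by tensor products of $w$ exterior powers.
\end{itemize}
Consequently, $\Ext^\bullet(\Delta^\mu,Q)=0$ if $\mu_1>w$ and all weights of $Q$ have entries at most $w$.

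\subsubsection{Filtrations}\label{sss:filt}
The product $\Delta^\mu\otimes\Delta^\nu$ has a \emph{Weyl filtration}, that is, a filtration by Weyl modules, and the multiplicities are the Littlewood--Richardson coefficients~\cite[II.4.21]{Ja}. The algebra $S^\bullet(E\otimes F)$ has the Cauchy filtration with quotients $\nabla^\lambda E\otimes\nabla^\lambda F$. For an exact sequence of bundles $0\to\CV'\to\CV\to\CV''\to0$ the following hold, see~\cite[II.4, III.1, V.1]{ABW}.
\begin{enumerate}
\item[(F1)] The bundle $\Delta^\lambda\CV/\Delta^\lambda\CV'$ has a natural filtration with quotients $\Delta^\mu\CV'\otimes\Delta^{\lambda/\mu}\CV''$ for $\mu\subsetneq\lambda$. The skew functor $\Delta^{\lambda/\mu}$ has width at most $\lambda_1$.
\item[(F2)] The Schur complex of $\CV'\to\CV$ is a resolution of $\nabla^\lambda\CV''$. Its term of homological degree $i$ is filtered by the bundles $\Delta^{\mu^T}\CV'\otimes\nabla^{\lambda/\mu}\CV$ with $\mu\subseteq\lambda$ and $|\mu|=i$.
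\end{enumerate}

\subsubsection{Cohomology of line bundles}\label{sss:link}
Put $\rho=(m-1,\ldots,1,0)$, and let $H^\bullet(\gamma)$ be the cohomology of the line bundle of weight $\gamma\in\ZZ^m$ on the flag variety of $\GL_m$. Three results replace Bott's theorem.
\begin{enumerate}
\item[(L1)] \emph{Kempf's theorem} \cite[II.4.5]{Ja}. If $\gamma$ is weakly decreasing, then $H^\bullet(\gamma)=\nabla^\gamma$. Hence, if $\CW$ is the tautological subbundle on $\Gr(h,\CV)$ and $\lambda$ has at most $h$ rows, the direct image of $\nabla^\lambda\CW^*$ is $\nabla^\lambda\CV^*$.
\item[(L2)] \emph{Strong linkage} \cite[II.6.13]{Ja}. If $\nu$ is the highest weight of a composition factor of $H^i(\gamma)$, then $\nu+\rho$ is dominated by the decreasing rearrangement of $\gamma+\rho$. Hence, if the entries of $\gamma+\rho$ lie in $[0,w+m-1]$, then every $H^i(\gamma)$ has width at most $w$.
\item[(L3)] \emph{Linkage} \cite[II.6.17]{Ja}. If simple modules with highest weights $\mu$ and $\nu$ lie in the same block, then $\mu+\rho$ and $\nu+\rho$ agree modulo $p$ up to a permutation.
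\end{enumerate}

\subsubsection{Koszul and de Rham complexes}\label{sss:dr}
Let $D$ be a vector space and $j\geq1$. The spaces $S^{j-i}D\otimes\Lambda^iD$ carry the Koszul differential $\kappa$, which lowers $i$, and the de Rham differential $\partial$, which raises it. One has $\kappa\partial+\partial\kappa=j$. The Koszul complex is exact. For $p>0$ the de Rham complex is exact unless $p\mid j$. In that case, by Cartier's theorem, its $i$-th cohomology is the Frobenius twist of $S^{j/p-i}D\otimes\Lambda^iD$, see~\cite[Section~4]{FS}.

\subsection{Lagrangian Grassmannians}

\subsubsection{Two families of subcategories}\label{sss:rel}
For the sake of induction we allow a base. Let $\CV$ be a symplectic bundle of rank $2n$ on a smooth projective variety $S$, and let $X\to S$ be its Lagrangian Grassmannian. A subcategory of $D^b(X)$ is \emph{$S$-linear} if it is stable under tensor products with pullbacks from $S$. Let $\CA_h$ be the $S$-linear subcategory generated by the bundles $M(\CU)$ with $M$ of width at most $h$, and put $\CA_{-1}=0$. Let $\CB_h$ be the $S$-linear subcategory generated by the $\nabla^\lambda\CU^*$ with $\lambda\in\YD_{h,n-h}$.

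The next lemma is a characteristic-free form of~\cite[Lemma~3.7]{Fo22}.

\begin{lemma}\label{lm:transpose}
For any diagram $\lambda$, the families $\{\nabla^\mu\CU^*\}_{\mu\subsetneq\lambda}$ and $\{\Delta^{\mu^T}\CU\}_{\mu\subsetneq\lambda}$ generate the same $S$-linear subcategory. It contains the cone of a morphism $\nabla^\lambda\CU^*\to\Delta^{\lambda^T}\CU[|\lambda|]$. In particular, $\CB_h\subseteq\CA_h$.
\end{lemma}
\begin{proof}
Apply (F2) to $0\to\CU\to\CV\to\CU^*\to0$, project the Schur complex onto its leftmost term, and use induction on $|\lambda|$.
\end{proof}

\subsubsection{Choosing a line}\label{sss:line}
For $n\geq1$ consider the projections
\[
X\xleftarrow{\ \pi\ }\bar X=\PP_X(\CU)\xrightarrow{\ \sigma\ }\PP=\PP_S(\CV).
\]
Let $\CL$ be the tautological line subbundle. Then $\sigma$ is the Lagrangian Grassmannian of $\CL^\perp/\CL$, and its tautological bundle is $\bar\CU=\CU/\CL$. We have $\CL^\perp\simeq\Omega_{\PP/S}(1)$ and $\CL^\perp/\CU\simeq\Omega_\pi(1)$. Since $\pi_*\Omega^b_\pi(b)=0$ for $b>0$, it follows that
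\begin{equation}\label{eq:push}
\pi_*\sigma^*\Lambda^a\CL^\perp\simeq\Lambda^a\CU\qquad\text{for all }a\geq0.
\end{equation}

\subsubsection{The objects $\CE^\lambda$}
Outside Proposition~\ref{prop:gen} the base $S$ is a point. Then $D^b_\bfG(X)$ is the derived category of representations of a parabolic subgroup with Levi factor $\GL_n$. The center of $\GL_n$ acts on the higher cohomology of the unipotent radical with nonzero weights of one sign, and the weight spaces are finite-dimensional. By the Hochschild--Serre spectral sequence and Section~\ref{sss:hw}, the bundles $\nabla^\mu\CU^*$, suitably ordered, form an exceptional collection in $D^b_\bfG(X)$ with finite-dimensional $\Ext^\bullet_\bfG$. So the triangle of Definition~\ref{def:E} exists and is unique. It is clear from this triangle that the $\CE^\lambda$ with $\lambda\in\YD_{h,n-h}$ generate $\CB_h$.

\section{Main results}

\subsection{The full exceptional collection}

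\subsubsection{Vanishing lemma}
We cannot compute the cohomology of Weyl functors of $\CU$ by Bott's algorithm. The following qualitative statement is enough.

\begin{lemma}\label{lm:van}
If $M$ has width at most $n$, then all composition factors of the $\bfG$-module $H^\bullet(X,M(\CU))$ are trivial. If $M$ has width at most $n-1$, then $H^\bullet(X,M(\CU)(-1))=0$.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=0$ being obvious. By Section~\ref{sss:hw} it suffices to consider $\Lambda^a\CU\otimes M'(\CU)$, where $M'$ is a product of $n-1$ exterior powers. The second assertion concerns the case $a=n$. By~\eqref{eq:push},
\[
H^\bullet(X,\Lambda^a\CU\otimes M'(\CU))\simeq H^\bullet(\PP,\Omega^a(a)\otimes\sigma_*\pi^*M'(\CU)).
\]
The bundle $\pi^*M'(\CU)$ is filtered by bundles $\CL^j\otimes M''(\bar\CU)$, where $0\leq j\leq n-1$ and $M''$ is again a product of $n-1$ exterior powers. By the induction hypothesis, $\sigma_*M''(\bar\CU)\in\langle\CO\rangle_\bfG$. Finally, for $j$ in this range $H^\bullet(\PP^{2n-1},\Omega^a(a-j))$ is the trivial module $\kk[-a]$ if $j=a$, and vanishes otherwise. For $a=n$ it always vanishes.
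\end{proof}

\subsubsection{Isotropic Grassmannians and their cones}
Fix $0<h<n$ and put $w=n-h$. (For $h=0$ and $h=n$ the only object is $\CO$, and all statements about a single block are clear.) Let $Y=\IGr(h,V)$, with tautological subbundle $\CW$. Let $E=\kk^h$ and $\bfH=\GL(E)$.

\begin{lemma}\label{lm:window}
Let $V'$ be a vector space of dimension $m\geq h$, and let $Q$ be a finite-dimensional $\bfH$-module all of whose weights have entries at least $h-m$. Then restriction from $\Hom(E^*,V')$ to the open set of injective maps gives an isomorphism
\[
H^\bullet\bigl(\bfH,Q\otimes S^\bullet(E^*\otimes V'^*)\bigr)\xrightarrow{\ \sim\ }H^\bullet(\Gr(h,V'),Q(\CW^*)).
\]
\end{lemma}
\begin{proof}
We may assume that $Q=\nabla^\gamma$ with $\gamma_h\geq h-m$. If $\gamma_h\geq0$, both sides are $\nabla^\gamma V'^*$ in degree zero, by the Cauchy filtration and by (L1), and restriction to a dense open set is injective. If $\gamma_h<0$, the left side vanishes by the Cauchy filtration. The right side is the cohomology of a line bundle on the variety of flags $W_1\subset\dots\subset W_h\subset V'$. Forgetting $W_h$ is a $\PP^{m-h}$-bundle, and on its fibers the line bundle has degree $\gamma_h\in[h-m,-1]$. So the right side vanishes as well.
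\end{proof}

Let $A=S^\bullet(E^*\otimes V^*)$ be the coordinate ring of $\Hom(E^*,V)$. The maps with isotropic image are cut out by a space of quadrics $\Lambda^2E^*\subset A$. Those of rank $r$ form a set of dimension $\dim\IGr(r,V)+rh$. This increases with $r\leq h$ and equals $2nh-\binom h2$ for $r=h$. Thus the quadrics form a regular sequence. Let $B$ be the quotient of $A$ by the ideal they generate. Restriction to injective maps takes $\bfH$-equivariant $B$-modules to sheaves on $Y$, and takes $M\otimes B$ to $M(\CW^*)$.

\begin{lemma}\label{lm:cone}
Let $M$ and $N$ be homogeneous polynomial $\bfH$-modules, with $M$ of width at most $w$. Then restriction gives an isomorphism
\[
\Ext^\bullet_\bfH(M,N\otimes B)\xrightarrow{\ \sim\ }\Ext^\bullet_Y(M(\CW^*),N(\CW^*)).
\]
This space is zero if $\deg M>\deg N$, and equals $\Ext^\bullet_\bfH(M,N)$ if $\deg M=\deg N$.
\end{lemma}
\begin{proof}
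Resolve $B$ over $A$ by the Koszul complex. The weights of $M^*\otimes N\otimes\Lambda^j(\Lambda^2E^*)$ have entries at least $-w-(h-1)\geq h-2n$, so Lemma~\ref{lm:window} applies to each term. The last assertion follows by considering the action of the center of $\bfH$.
\end{proof}

\subsubsection{The adjoint functor}
Consider the correspondence $X\xleftarrow{f}\IFl(h,n;V)\xrightarrow{g}Y$, the functor $F=f_*g^*$, and its left adjoint $F^*=(g_*f^*(-)^*)^*$. Both functors also act on the equivariant categories. This correspondence was used in~\cite{Fo22}, and the technique of comparing dual collections by means of $F^*$ is taken from~\cite{Fo23}. By (L1),
\begin{equation}\label{eq:F}
F(\nabla^\lambda\CW^*)\simeq\nabla^\lambda\CU^*\qquad\text{for }\lambda\in\YD_{h,w}.
\end{equation}

\begin{proposition}\label{prop:adj}
For $\lambda\in\YD_{h,w}$ the composition
\[
F^*\CE^\lambda\to F^*\nabla^\lambda\CU^*\to\nabla^\lambda\CW^*,
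\]
in which the second map is adjoint to~\eqref{eq:F}, is an isomorphism. Consequently, for $\mu\in\YD_{h,w}$,
\begin{equation}\label{eq:pairing}
\Ext^\bullet(\CE^\lambda,\nabla^\mu\CU^*)\simeq
\begin{cases}
0&\text{if }|\mu|<|\lambda|,\\
\Ext^\bullet_\bfH(\nabla^\lambda,\nabla^\mu)&\text{if }|\mu|=|\lambda|.
\end{cases}
\end{equation}
\end{proposition}
\begin{proof}
Put $\CK=\langle\nabla^\mu\CW^*\mid\mu\subsetneq\lambda\rangle_\bfG$. The morphism $g$ is the Lagrangian Grassmannian of $\CW^\perp/\CW$, which has rank $2w$, and $g_*\CO=\CO$. The second map in the statement is dual to the natural map $\Delta^\lambda\CW\to g_*\Delta^\lambda\CU$. By (F1), the cone of the latter is an iterated extension of the objects
\[
\Delta^\mu\CW\otimes g_*\Delta^{\lambda/\mu}(\CU/\CW),\qquad\mu\subsetneq\lambda.
\]
Since $\Delta^{\lambda/\mu}$ has width at most $w$, Lemma~\ref{lm:van} shows that $g_*\Delta^{\lambda/\mu}(\CU/\CW)\in\langle\CO\rangle_\bfG$. So the cone of the second map lies in $\CK$.

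The same argument gives $F^*\nabla^\mu\CU^*\in\CK$ for all $\mu\subsetneq\lambda$. Hence the cone of the first map lies in $\CK$, and so does the cone of the composition.

On the other hand, $\Ext^\bullet_\bfG(F^*\CE^\lambda,\CK)=0$ by adjunction, \eqref{eq:F}, and Definition~\ref{def:E}. Also $\Ext^\bullet_\bfG(\nabla^\lambda\CW^*,\CK)=0$, because by Lemma~\ref{lm:cone} even the non-equivariant groups vanish. The cone of the composition is therefore orthogonal to itself, so it is zero. Formula~\eqref{eq:pairing} now follows from adjunction and Lemma~\ref{lm:cone}.
\end{proof}

\subsubsection{Generation}
In characteristic zero, fullness is proved in~\cite{Fo22} by induction on $n$, using explicit staircase complexes. Our induction needs no explicit complexes. It combines the two sets of generators in Lemma~\ref{lm:transpose}.

\begin{proposition}\label{prop:gen}
In the relative setting of Section~\ref{sss:rel} one has $\CA_n=D^b(X)$. Moreover, for $0\leq h\leq n$ the category $\CA_h$ is contained in the subcategory $\CT$ generated by $\CA_{h-1}(-1)$ and $\CB_h$.
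\end{proposition}
\begin{proof}
The cases $n=0$ and $h=0$ are clear. Let $1\leq h\leq n$ and $w=n-h$, and argue by induction on $n$. Denote by $\bar\CA_\bullet$ and $\bar\CB_\bullet$ the $\PP$-linear categories attached to $\sigma\colon\bar X\to\PP$. The line bundles $\det\bar\CU$ and $\pi^*\CO(-1)$ differ by a pullback from $\PP$, so they act in the same way on $\PP$-linear subcategories.

The bundle $\Lambda^a\CU$ is an extension of $\Lambda^a\bar\CU$ by $\CL\otimes\Lambda^{a-1}\bar\CU$. Hence $\bar\CA_{m-1}$ is generated, as a $\PP$-linear category, by products of $m-1$ exterior powers of $\CU$. By Beilinson's theorem the bundles $\Lambda^a\CL^\perp$ generate $D^b(\PP)$ over $S$. Together with~\eqref{eq:push} this shows that
\[
\pi_*\bar\CA_{m-1}\ \text{ generates }\ \CA_m\qquad\text{for all }m\geq1.
\]
For $m=n$ we get $\CA_n=D^b(X)$, since $\bar\CA_{n-1}=D^b(\bar X)$ and $\pi_*$ is essentially surjective. Next, by induction $\bar\CA_{h-1}$ is contained in the span of $\bar\CA_{h-2}(-1)$ and $\bar\CB_{h-1}$, and we have just seen that $\pi_*\bar\CA_{h-2}(-1)\subseteq\CA_{h-1}(-1)$. It remains to prove that $\pi_*\bar\CB_{h-1}\subseteq\CT$.

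Let $\mu\in\YD_{h-1,w}$. We claim that
\begin{align}
\pi_*(\CL^{-a}\otimes\nabla^\mu\bar\CU^*)&\in\CB_h&&\text{for }0\leq a\leq w,\label{eq:range1}\\
\pi_*(\CL^{-a}\otimes\Delta^{\mu^T}\bar\CU)&\in\CA_{h-1}(-1)&&\text{for }1-n-h\leq a\leq-1.\label{eq:range2}
\end{align}
By (L1), the object in~\eqref{eq:range1} is the direct image of the line bundle of weight $(a,\mu_1,\ldots,\mu_{h-1})$ on the bundle of flags $W_1\subset\dots\subset W_h\subseteq\CU$. Push it forward to $\Gr(h,\CU)$ first. By (L2), the cohomology sheaves of the result are associated with $\GL_h$-modules of width at most $w$. So the result lies in the span of the $\nabla^\lambda\CW^*$ with $\lambda\in\YD_{h,w}$, and (L1) gives~\eqref{eq:range1}.

Since $\omega_\pi\simeq\CL^n\otimes\pi^*\CO(1)$, the dual of the object in~\eqref{eq:range2} is
\[
\pi_*(\CL^{-c}\otimes\nabla^{\mu^T}\bar\CU^*)(1)[n-1],\qquad c=-a-n\in[1-n,h-1].
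\]
For the $\GL_n$-weight $\gamma=(c,\mu^T)$, padded with zeros, the entries of $\gamma+\rho$ lie in $[0,h+n-2]$. By (L2) the cohomology sheaves of this direct image have the form $M(\CU^*)$ with $M$ of width at most $h-1$. Dualizing back gives~\eqref{eq:range2}.

We now show, by induction on $|\mu|$, that $\pi_*$ maps the $\PP$-linear span of $\nabla^\mu\bar\CU^*$ into $\CT$. By Lemma~\ref{lm:transpose} for $\sigma$ and the hypothesis for smaller diagrams, for each $a$ the two direct images in~\eqref{eq:range1} and~\eqref{eq:range2} agree modulo $\CT$ up to a shift. Hence $\pi_*(\CL^{-a}\otimes\nabla^\mu\bar\CU^*)\in\CT$ for $1-n-h\leq a\leq w$. These are $2n$ consecutive integers, so the corresponding powers of $\CL$ generate $D^b(\PP)$ over $S$.
\end{proof}

\begin{theorem}\label{thm:full}
There is a semiorthogonal decomposition
\[
D^b(X)=\langle\CB_0,\CB_1(1),\ldots,\CB_n(n)\rangle.
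\]
Order $\YD_{h,n-h}$ by increasing size, and diagrams of equal size in decreasing lexicographic order. Then the $\CE^\lambda$ form a full exceptional collection in $\CB_h$, and those with $|\lambda|=d$ generate a subcategory equivalent to $D^b(\Pol^d_{h,n-h})$.
\end{theorem}
\begin{proof}
Let $i<j$. We have $\CB_i\subseteq\CA_i$ by Lemma~\ref{lm:transpose}, while $\CB_j^*\subseteq\CA_{n-j}$ and $\CO(i-j+1)\in\CA_{j-i-1}$ by definition. Widths add under tensor products, so
\[
\CB_j(j)^*\otimes\CB_i(i)\subseteq\CA_{n-1}(-1).
\]
By Lemma~\ref{lm:van} these objects have no cohomology, which proves semiorthogonality. Iterating Proposition~\ref{prop:gen}, we see that the categories $\CB_h(h-n)$ generate $D^b(X)$. Hence so do the $\CB_h(h)$.

By~\eqref{eq:pairing} and Definition~\ref{def:E}, for $|\mu|\leq|\lambda|$ the map $\CE^\mu\to\nabla^\mu\CU^*$ induces an isomorphism on $\Ext^\bullet(\CE^\lambda,-)$. So $\Ext^\bullet(\CE^\lambda,\CE^\mu)$ is given by the right side of~\eqref{eq:pairing}, and the collection is exceptional. Moreover, $F^*$ is fully faithful on the span of the $\CE^\lambda$ with $|\lambda|=d$. Its image is the span of the corresponding $\nabla^\lambda\CW^*$, which is $D^b(\Pol^d_{h,n-h})$ by Lemma~\ref{lm:cone}.
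\end{proof}

\subsection{Duality}
Let $\CB_h^{<d}$ be the span of the $\CE^\mu$, or equivalently of the $\nabla^\mu\CU^*$, with $\mu\in\YD_{h,w}$ and $|\mu|<d$.

\begin{lemma}\label{lm:proj}
Let $\lambda\in\YD_{h,w}$ and $d=|\lambda|$. Then $(\CE^{\lambda^T})^*[d]$ is the projection of $\nabla^\lambda\CU^*$ to the right orthogonal of $\CB_h^{<d}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lm:transpose}, dualization takes $\CB_w^{<d}$ to $\CB_h^{<d}$. Therefore both morphisms
\[
\nabla^\lambda\CU^*\to\Delta^{\lambda^T}\CU[d]\to(\CE^{\lambda^T})^*[d]
\]
have cones in $\CB_h^{<d}$. By~\eqref{eq:pairing} for the block $\CB_w$ we have $\Ext^\bullet(\CE^{\lambda^T},\CB_w^{<d})=0$. Dualizing gives $\Ext^\bullet(\CB_h^{<d},(\CE^{\lambda^T})^*)=0$.
\end{proof}

\begin{theorem}\label{thm:dual}
For $\lambda,\mu\in\YD_{h,n-h}$ one has
\[
\Ext^\bullet\bigl(\CE^\mu,(\CE^{\lambda^T})^*[|\lambda|]\bigr)\simeq\Ext^\bullet_{\GL_h}(\nabla^\mu,\nabla^\lambda).
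\]
For $p>0$, these groups vanish for all $h$ and all $\lambda\neq\mu$ if and only if $n\leq p+1$.
\end{theorem}
\begin{proof}
If $|\mu|\neq|\lambda|$, the right side is zero. The left side is zero by Lemma~\ref{lm:proj} when $|\mu|<|\lambda|$. When $|\mu|\geq|\lambda|$ it equals $\Ext^\bullet(\CE^\mu,\nabla^\lambda\CU^*)$ by the same lemma and~\eqref{eq:pairing}, and \eqref{eq:pairing} gives the formula.

For $\lambda\in\YD_{h,n-h}$ the entries of $\lambda+\rho$ form a subset of $[0,n-1]$. If $n\leq p+1$, such a subset is determined by its multiset of residues modulo $p$ and its sum, so (L3) gives the vanishing. If $n\geq p+2$, take $h=2$. Since $\kappa\partial=p=0$ on $S^pE$, the map $\partial$ is a nonzero morphism from $\nabla^{(p)}$ to $\ker\kappa=S^{p-2}E\otimes\Lambda^2E=\nabla^{(p-1,1)}$.
\end{proof}

\subsection{Local freeness}

\subsubsection{Fibers}
The cohomology sheaves of an equivariant complex on $X$ are vector bundles. So it is enough to compute one derived fiber.

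\begin{proposition}\label{prop:fiber}
Let $\lambda\in\YD_{h,w}$ and $d=|\lambda|$. The derived fiber of $(\CE^{\lambda^T})^*$ at a $\kk$-point $[U]\in X$ is isomorphic to $\RHom_\bfH(N_d,\nabla^\lambda E)$, where
\[
N_i=\bigoplus_{j\geq0}\Lambda^{i-2j}(E\otimes U^*)\otimes S^j(\Lambda^2E).
\]
\end{proposition}
\begin{proof}
By Lemma~\ref{lm:cone}, the equivariant $B$-modules $\nabla^\mu E\otimes B$ with $\mu\in\YD_{h,w}$ form an exceptional collection, and restriction to $Y$ is fully faithful on its span. Let $G$ be the projection of $\nabla^\lambda E\otimes B$ to the right orthogonal of the members with $|\mu|<d$. Let $\CG\in D^b(Y)$ be the restriction of $G$.

By~\eqref{eq:F}, the cone of $\nabla^\lambda\CU^*\to F\CG$ lies in $\CB_h^{<d}$. By Proposition~\ref{prop:adj},
\[
\Ext^\bullet(\CE^\mu,F\CG)\simeq\Ext^\bullet(\nabla^\mu\CW^*,\CG)=0\qquad\text{for }|\mu|<d.
\]
So $F\CG\simeq(\CE^{\lambda^T})^*[d]$ by Lemma~\ref{lm:proj}. Let $B_U=S^\bullet(E^*\otimes U^*)$ be the coordinate ring of $\Hom(E^*,U)$, which is a quotient of $B$. By base change and Lemma~\ref{lm:window} with $V'=U$, the fiber of $F\CG$ at $[U]$ is
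\begin{equation}\label{eq:fiber}
H^\bullet(\Gr(h,U),\CG|_{\Gr(h,U)})\simeq H^\bullet(\bfH,G\otimes^{\mathbf L}_BB_U).
\end{equation}

We claim that for every polynomial $\bfH$-module $N$ of degree $i$, of any width,
\begin{equation}\label{eq:simple}
\RHom_\bfH(N,G)\simeq
\begin{cases}
\RHom_\bfH(N,\nabla^\lambda E)&\text{if }i=d,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
For $i\geq d$ this follows from the action of the center. For $i<d$ we may assume that $N=\Delta^\mu$. If $\mu_1\leq w$, the claim holds by the definition of $G$. If $\mu_1>w$, it holds by Section~\ref{sss:hw}, because $G$ is built from modules all of whose weights have entries at most $w$.

The ring $B_U$ is the quotient of $A$ by the regular sequence of linear forms $E^*\otimes(V/U)^*\simeq E^*\otimes U$. Choose a Lagrangian complement $U'$ to $U$, and decompose $\phi\colon E^*\to V=U\oplus U'$ as $\phi_1+\phi_2$. If $\omega$ is the symplectic form, then
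\[
\omega(\phi e,\phi e')=\omega(\phi_1e,\phi_2e')-\omega(\phi_1e',\phi_2e).
\]
This expresses the regular sequence $\Lambda^2E^*$ through these linear forms in an $\bfH$-equivariant way. For such a pair of regular sequences, Tate's theorem~\cite[Theorem~4]{Ta} says that a free resolution of $B_U$ over $B$ is obtained from the Koszul complex of the linear forms by adjoining a divided power variable of degree $2$ for each quadric. The resolution is equivariant, and its $i$-th term is
\[
B\otimes\bigoplus_j\Lambda^{i-2j}(E^*\otimes U)\otimes\Gamma^j(\Lambda^2E^*)=B\otimes N_i^*.
\]
Substitute it into~\eqref{eq:fiber}. The part of the resolution with $i>d$ contributes no invariants of the center. Among the remaining terms, by~\eqref{eq:simple}, only $i=d$ contributes. Thus the fiber of $F\CG$ is $\RHom_\bfH(N_d,\nabla^\lambda E)[d]$.
\end{proof}

\subsubsection{Acyclic modules}
Call a homogeneous polynomial $\bfH$-module $M$ \emph{$w$-acyclic} if $\Ext^{>0}_\bfH(M,\nabla^\nu)=0$ for all $\nu\in\YD_{h,w}$. Any module with a Weyl filtration is $w$-acyclic. This applies to $\Lambda^i(E\otimes U^*)$, which is a sum of tensor products of exterior powers of $E$.

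\begin{lemma}\label{lm:tensor}
A tensor product of $w$-acyclic modules is $w$-acyclic.
\end{lemma}
\begin{proof}
Let $\mathcal I$ be the span of the $\Delta^\mu$ with $\mu_1>w$. It is left orthogonal to all $\nabla^\nu$ with $\nu\in\YD_{h,w}$. By the Littlewood--Richardson rule, it is stable under tensor products with polynomial modules. Decomposing a module $M$ with respect to the exceptional collection of Weyl modules, we get a morphism $M\to M'$ with cone in $\mathcal I$, where $M'$ is an iterated extension of the objects
\[
\Delta^\nu\otimes\RHom(M,\nabla^\nu)^*,\qquad\nu\in\YD_{h,w}.
\]
If $M$ is $w$-acyclic, then $M'$ is a module with a Weyl filtration. For two such modules, the cone of $M\otimes N\to M'\otimes N'$ lies in $\mathcal I$, and $M'\otimes N'$ has a Weyl filtration.
\end{proof}

The next proof plays the Koszul complex against the de Rham complex, a device familiar from functor cohomology~\cite{FLS,FS}.

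\begin{lemma}\label{lm:sym}
Let $p>0$ and $n\leq p+1$, and put $D=\Lambda^2E$. Then $S^jD$ and $\Lambda^jD$ are $w$-acyclic for all $j\geq0$.
\end{lemma}
\begin{proof}
Fix $\nu\in\YD_{h,w}$. We first check that $\Ext^\bullet(Q,\nabla^\nu)=0$ if $Q$ is the Frobenius twist of a homogeneous polynomial module of degree at least $2$. Otherwise $|\nu|\geq2p$, and by (L3) the entries of $\nu+\rho$ are congruent modulo $p$ to $0,1,\ldots,h-1$ in some order. These entries lie in $[0,p]$, and $h-1<p$. So they are the numbers $0,1,\ldots,h-1$, with $0$ possibly replaced by $p$. This gives $|\nu|\leq p$, a contradiction.

We use induction on $j$, the cases $j\leq1$ being clear. Let $j\geq2$. By Lemma~\ref{lm:tensor}, the modules $S^{j-i}D\otimes\Lambda^iD$ with $0<i<j$ are $w$-acyclic. By Section~\ref{sss:dr} and the first paragraph, $\RHom(-,\nabla^\nu)$ annihilates both the de Rham complex and the Koszul complex of degree $j$. Shifting dimensions along these two complexes, we obtain
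\[
\Ext^m(S^jD,\nabla^\nu)\simeq\Ext^{m+j-1}(\Lambda^jD,\nabla^\nu),\qquad
\Ext^m(\Lambda^jD,\nabla^\nu)\simeq\Ext^{m+j-1}(S^jD,\nabla^\nu)
\]
for all $m\geq1$. Both sequences of groups are therefore periodic for $m\geq1$. Since they vanish for large $m$, they vanish for all $m\geq1$.
\end{proof}

\subsubsection{The criterion}

\begin{theorem}\label{thm:pure}
Let $p>0$. If $n\leq\max(p+1,4)$, then all $\CE^\lambda$ are vector bundles. Otherwise, put $\lambda=(2,1,1)$ if $p=2$ and $\lambda=(p-1,p-1,2)$ if $p\geq3$. Then $\lambda\in\YD_{3,n-3}$, and $\CE^{\lambda^T}$ has nonzero cohomology sheaves in at least two degrees.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:fiber}, the object $\CE^{\lambda^T}$ is a vector bundle whenever $N_{|\lambda|}$ is $w$-acyclic. For $n\leq p+1$ this holds by Lemmas~\ref{lm:tensor} and~\ref{lm:sym}. For $n\leq4$, either $h\leq2$ and $\dim\Lambda^2E\leq1$, or $h=3$ and $|\lambda|\leq3$, so that only $j\leq1$ occurs in $N_{|\lambda|}$. In both cases $N_{|\lambda|}$ has a Weyl filtration.

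Now let $n>\max(p+1,4)$ and $h=3$. Then $w\geq\max(p-1,2)$, so the diagram $\lambda$ in the statement lies in $\YD_{3,w}$. It has $2p$ boxes. Put
\[
D=\Lambda^2E\simeq E^*\otimes\det E,\qquad m=\min(p,3),\qquad K_i=S^{p-i}D\otimes\Lambda^iD.
\]
Then $K_m\simeq\nabla^\lambda E$, and the Koszul complex is an exact sequence
\[
0\to K_m\xrightarrow{\kappa}K_{m-1}\to\dots\to K_1\to S^pD\to0.
\]
The modules $K_1,\ldots,K_m$ have Weyl filtrations, since $S^aD\simeq\Gamma^aD$ for $a<p$. Hence $\Ext^{m-1}(S^pD,\nabla^\lambda)$ is the cokernel of
\begin{equation}\label{eq:zero}
\Hom(K_{m-1},K_m)\xrightarrow{\ -\circ\kappa\ }\Hom(K_m,K_m)=\kk.
\end{equation}
By Pieri's rule the source is one-dimensional, so it is spanned by the nonzero map $\partial$. On $K_m$ we have $\partial=0$, and therefore $\partial\kappa=p=0$. So the map~\eqref{eq:zero} is zero, and $\Ext^{m-1}(S^pD,\nabla^\lambda)\neq0$.

The module $S^pD$ is the summand of $N_{2p}$ with $j=p$. The summand with $j=0$ has a Weyl filtration, in which $\Delta^\lambda$ occurs $\dim\nabla^{\lambda^T}U^*>0$ times by Cauchy's formula for characters. Thus the fiber of $(\CE^{\lambda^T})^*$ has nonzero cohomology in degrees $0$ and $m-1>0$.
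\end{proof}

\begin{example}
We list the first cases in which the characteristic matters.

\textbf{$p=2$, $n=4$:} All the $\CE^\lambda$ are vector bundles. However, by Theorem~\ref{thm:full},
\[
\Ext^\bullet(\CE^{(2)},\CE^{(1,1)})\simeq\Ext^\bullet_{\GL_2}(S^2,\Lambda^2)=\kk\oplus\kk[-1],
\]
whereas in characteristic zero these two bundles are orthogonal.

\textbf{$p=2$, $n=5$:} Take $\lambda=(2,1,1)$. The summands of $N_4$ with $j=0$ and $j=1$ contribute spaces of dimensions $105$ and $25$ in degree zero, and the summand with $j=2$ contributes $\kk\oplus\kk[-1]$. So $\CE^{(3,1)}$ has cohomology sheaves of rank $131$ in degree $0$ and of rank $1$ in degree $-1$. In characteristic zero it is a vector bundle of rank $130$.

\textbf{$p=3$, $n=5$:} Take $\lambda=(2,2,2)$. The summands of $N_6$ with $j\leq2$ have Weyl filtrations, and the one with $j=3$ contributes $\kk[-1]\oplus\kk[-2]$. So, besides its cohomology in degree zero, $\CE^{(3,3)}$ has a line bundle in each of the degrees $-1$ and $-2$.
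\end{example}

\end{document}
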